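\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\cR{\mathcal R}
\def\F{\mathcal F}

\numberwithin{equation}{section}

\begin{document}

\title{The corrected Zygmund conjecture in permutation dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bases of boxes whose sides are monotone functions of prescribed sets of parameters are considered. A corrected form of Zygmund's conjecture, due to Chen, Fan, Sun and Zhao, predicts that their maximal operators are of weak type $L(\log L)^{r-1}$, where $r$ is the permutation dimension of the pattern of dependence. The conjecture was known for $r\leq 3$. We prove it for $r=4$, and for two classes of patterns of arbitrarily large permutation dimension.
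\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

The theorem of Jessen, Marcinkiewicz and Zygmund \cite{JMZ} tells us that the maximal operator $\M$ over all axis-parallel boxes in $\R^n$ satisfies
\begin{equation}\label{weak}
|\{\M f>\lambda\}|\leq C\int_{\R^n}\Phi_p\Big(\frac{|f|}{\lambda}\Big)\,dx\qquad\hbox{for $\lambda>0$,}
\end{equation}
with $p=n-1$. Here $\Phi_p(t)=t(1+\log^+t)^p$. An inequality of this kind implies that the boxes in question differentiate the integrals of functions in $L(\log L)^p$.

Zygmund conjectured that the exponent only reflects the number of parameters on which the boxes depend. Let $H=(S_1,\dots,S_n)$ be a \emph{pattern}, namely a list of nonempty subsets of $\{1,\dots,k\}$. A \emph{system with pattern $H$} is a map $\psi:(0,\infty)^k\to(0,\infty)^n$ whose $i$-th component depends only on the variables $t_v$, $v\in S_i$, and is non-decreasing in each of them. We set
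$$
\M_\psi f(x)=\sup_{R\ni x}\frac1{|R|}\int_R|f|\,dy,
$$
where $R$ ranges over the open axis-parallel boxes whose vector of side lengths belongs to the image of $\psi$. The conjectured exponent was $k-1$. C\'ordoba \cite{Co} confirmed it for the sides $(t_1,t_2,\psi(t_1,t_2))$, and Martikainen \cite{Ma} has recently done so for any number of free sides and one dependent side. In general, however, it is incorrect, as Soria \cite{So} discovered; see also \cite{R1}.

A replacement for $k$ has been proposed by Chen, Fan, Sun and Zhao \cite{CFSZ}. Call a set $I\subseteq\{1,\dots,n\}$ \emph{universal} if, given any linear orders $<_i$, $i\in I$, on a finite set $A$, there exist a system $\psi$ with pattern $H$ and points $t^a$, $a\in A$, such that $\psi_i(t^a)<\psi_i(t^b)$ whenever $a<_ib$. The largest cardinality $r(H)$ of a universal set is the \emph{permutation dimension} of $H$. Their corrected Zygmund conjecture reads as follows.

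\medskip
\noindent
(Z) \emph{For every system $\psi$ with pattern $H$, the operator $\M_\psi$ satisfies \eqref{weak} with $p=r(H)-1$ and $C=C(n)$.}
\medskip

They showed that, when $r(H)\geq2$, no smaller exponent will do for all systems, and that (Z) holds if $r(H)\leq3$ \cite[Theorem B]{CFSZ}. They also reduced the first open case, $r(H)=4$, to one estimate in $\R^8$, which was left open \cite[Theorem D]{CFSZ}. That estimate is the instance $m=3$ of our first result.

\begin{theorem}\label{T:star}
Let $m\geq1$. Consider the boxes in $\R^{2m+2}$ with sides
\begin{equation}\label{star}
t_0,\ t_1,\ \dots,\ t_m,\quad \psi_0(t_1,\dots,t_m),\quad \psi_1(t_1,t_0),\ \dots,\ \psi_m(t_m,t_0),
\end{equation}
where $\psi_0,\dots,\psi_m$ are positive and non-decreasing in each variable. Their maximal operator satisfies \eqref{weak} with $p=m$ and $C=C(m)$.
\end{theorem}

\begin{theorem}\label{T:four}
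Conjecture \textup{(Z)} holds for every pattern $H$ with $r(H)\leq4$.
\end{theorem}

\begin{remark}
The exponent in Theorem~\ref{T:star} is already required by the $m+1$ free sides in \eqref{star}. Thus, the $m+1$ dependent sides cost nothing. The case $m=2$ is the main step in the proof of (Z) for $r(H)\leq3$ given in \cite{CFSZ}.
\end{remark}

Our next result concerns sides that depend on two parameters. Given a finite graph $G$, with multiple edges allowed but without loops, let $\beta(G)$ be the largest cycle rank of a bipartite subgraph of $G$. Recall that the cycle rank is the number of edges, minus the number of vertices, plus the number of components. Hence $\beta(G)\geq1$ if, and only if, $G$ contains a cycle of even length.

\begin{theorem}\label{T:graph}
Let $G$ be a graph on $\{1,\dots,k\}$ containing a cycle of even length. Consider the boxes with sides $t_1,\dots,t_k$ and one further side $\psi_e(t_v,t_w)$ for each edge $e=vw$, where $\psi_e$ is positive and non-decreasing in each variable. Their maximal operator satisfies \eqref{weak} with $p=k+\beta(G)-1$ and $C=C(G)$. This is the exponent predicted by \textup{(Z)}, and no smaller one is valid for all choices of the functions $\psi_e$.
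\end{theorem}

For instance, if there is one side for each pair of parameters and $k\geq4$, then the optimal exponent is $\lfloor k^2/4\rfloor$.

\begin{remark}
The idea of moving boxes along paths of shapes comes from \cite{Ma} and \cite{CFSZ}. In particular, \cite[Lemma 5.2]{CFSZ} derives an $L(\log L)^2$ estimate from $L\log L$ estimates on the sections which the paths cross. When this scheme is iterated for \eqref{star} with $m\geq3$ along monotone paths, one meets sections on which $\psi_0$ is constant and the required estimate is false. We avoid them by keeping $\psi_0$ constant along the paths. Some sides must then grow while others shrink, and the relevant averages no longer form a martingale. Proposition~\ref{P:paths}, which deals with such paths, is the main new ingredient of the paper. It rests on a bound in terms of antichains, whose role in Zygmund's problem was brought out by Rey \cite{R2}.
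\end{remark}

\begin{remark}
We do not prove (Z) for general patterns with $r(H)\geq5$. Besides standard facts on martingales and on the strong maximal operator, the proof of Theorem~\ref{T:star} uses one known result, stated as Theorem~\ref{T:sign} below. Theorem~\ref{T:four} also uses the reduction from \cite{CFSZ} mentioned above.
\end{remark}

\section{Background}\label{S:background}

Vectors are ordered coordinatewise, and an \emph{antichain} is a set of pairwise incomparable vectors. A dyadic box has \emph{shape} $s\in\Z^n$ if its sides have lengths $2^{-s_1},\dots,2^{-s_n}$. We denote by $s_R$ the shape of $R$, by $E_s$ the operator of averaging over the dyadic boxes of shape $s$, and by $E^j_a$ the operator of averaging, in the variable $x_j$ only, over the dyadic intervals of length $2^{-a}$. For $\Lambda\subseteq\Z^n$, let $M_\Lambda f=\sup_{s\in\Lambda}E_s|f|$. The operator $M=M_{\Z^n}$ is bounded on $L^2$.

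We say that $\Lambda$ has \emph{type $p$} with constant $K$ if
$$
|\{M_\Lambda f>1\}|\leq K\int\Phi_p(|f|)\,dx\qquad\hbox{for every $f$.}
$$
We say that $\Lambda$ has \emph{width $p$} with constant $K$ if, for every integer $L\geq1$ and all non-decreasing functions $c_1,\dots,c_n:\Z\to\{0,\dots,L\}$, each antichain of vectors
$$
c(s)=(c_1(s_1),\dots,c_n(s_n)),\qquad s\in\Lambda,
$$
has at most $KL^p$ elements. Both properties can be tested on finite subsets and are invariant under translations of $\Lambda$. They pass to finite unions, upon adding the constants.

The following estimate is the sign form of Soria's conjecture for two parameters. We refer to \cite[Corollary 8.8]{Ma}; see also \cite{SC} and \cite[Sections 1.1 and 1.2]{CFSZ}.

\begin{theorem}\label{T:sign}
Assume that, for all $s,s'\in\Lambda$, the sequence $s_1-s_1',\dots,s_n-s_n'$ changes sign at most once, zeros being disregarded. Then $\Lambda$ has type $1$, with a constant depending only on $n$.
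\end{theorem}

A \emph{regular map with pattern $H$} is a continuous map $\varphi:\R^k\to\R^n$ whose $i$-th component depends only on the variables in $S_i$, and is an increasing bijection of $\R$ in each of them when the others are fixed. For $Y\subseteq\R^k$ we set
$$
\Lambda(Y)=\{\lfloor\varphi(y)\rfloor: y\in Y\},
$$
where the integer part is taken in each coordinate.

\begin{lemma}\label{L:regular}
Assume that $\Lambda(\R^k)$ has type $p$ with constant $K$ for every regular map with pattern $H$. Then $\M_\psi$ satisfies \eqref{weak}, with $C=C(n,p,K)$, for every system $\psi$ with pattern $H$.
\end{lemma}

\begin{proof}
It suffices to estimate the measure of a finite union of boxes on which the mean of $|f|$ exceeds $1$. Write their side vectors as $\psi(-y)$, with $y$ in a finite set $Y$, and let $s_i(y)=\lfloor-\log_2\psi_i(-y)\rfloor$. This is a non-decreasing function of the variables in $S_i$. If $T$ is large and $\kappa>0$ is small, then
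$$
\varphi_i(z)=\max_{y\in Y}\Big(s_i(y)-T\max_{v\in S_i}(y_v-z_v)_+\Big)+\frac12+\kappa\sum_{v\in S_i}z_v
$$
defines a regular map such that $\lfloor\varphi(y)\rfloor=s(y)$ on $Y$.

Each of our boxes meets at most $2^n$ dyadic boxes of the corresponding shape $s(y)$. On one of these the mean of $|f|$ exceeds $4^{-n}$, and its concentric triple contains the original box. Thus, on the union to be estimated, the strong maximal function of the characteristic function of $\{M_{\Lambda(Y)}f>4^{-n}\}$ is at least $3^{-n}$. The conclusion follows from the boundedness of the strong maximal operator on $L^2$.
\end{proof}

When only finitely many shapes are involved, we translate them into $\{0,\dots,N\}^n$ for some $N$. By Jensen's inequality, it is then enough to work on $Q=[0,1)^n$, with functions that depend on the first $N$ binary digits of each variable. This convention is in force in the rest of this section and in Sections~\ref{S:cuts} and~\ref{S:paths}. No constant will depend on $N$.

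Given an integer $L_0\geq4$, set $L_h=2^hL_0$. A \emph{graded function} is a function $u$ on $Q$, together with a decomposition $u=\sum_{h=0}^{\bar h}u_h$ such that
\begin{equation}\label{graded}
0<u_h\leq e^{L_h}\min\{1,\inf u_h\}.
\end{equation}
We define
$$
[u]_p=\sum_hL_h^p\int_Qu_h\,dx.
$$
We denote by $\nu$ the measure on $Z=Q\times\{0,\dots,\bar h\}$ that has density $u_h$ on $Q\times\{h\}$. A subset of $Q$ is identified with its preimage in $Z$, so that $\nu(R)=\int_Ru\,dx$. Observe that
\begin{equation}\label{modular}
\Phi_p\Big(\sum_hv_h\Big)\leq C(p)\sum_hL_h^pv_h\qquad\hbox{if $0\leq v_h\leq e^{L_h}$.}
\end{equation}
Indeed, let $v=\sum_hv_h$, and let $h_0\geq0$ be the least index such that $v\leq4e^{L_{h_0}}$. Then $\sum_{h<h_0}v_h\leq v/2$ and $1+\log^+v\leq2L_{h_0}$.

A finite family $\cR$ of dyadic boxes is called \emph{$\varepsilon$-adapted to $u$} if $|R|<\nu(R)\leq2|R|$ for every $R\in\cR$, and there exist pairwise disjoint sets $D_R\subseteq R$ with $|D_R|\geq(1-\varepsilon)|R|$. The next lemma combines the selection procedure of C\'ordoba and Fefferman \cite{CF} with the random translations of Stein \cite{St} and Sawyer \cite{Sa}.

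\begin{lemma}\label{L:reduction}
Let $\Lambda$ be finite and let $\varepsilon\in(0,\frac12)$. Assume that
\begin{equation}\label{goal}
\sum_{R\in\cR}|R|\leq K[u]_p
\end{equation}
for every $L_0$, every graded function $u$, and every $\varepsilon$-adapted family $\cR$ with shapes in $\Lambda$. Then $\Lambda$ has type $p$, with a constant depending only on $n,p,\varepsilon,K$.
\end{lemma}

\begin{proof}
Let $u$ be graded and let $i\geq0$. List the boxes with shape in $\Lambda$ on which the mean of $u$ lies in $(2^i,2^{i+1}]$. Keep a box if at most a fraction $\varepsilon$ of it is covered by those kept before. The resulting family is $\varepsilon$-adapted to the graded function $2^{-i}u$. If $V$ is its union, then all the listed boxes lie in $\{M\chi_V>\varepsilon\}$. Summation over $i$ yields
\begin{equation}\label{gradedweak}
|\{M_\Lambda u>1\}|\leq K'[u]_p,\qquad K'=C(n)\varepsilon^{-2}K.
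\end{equation}

Now let $f\geq0$, and assume that $\Omega=\{M_\Lambda f>1\}$ has positive measure. The operator $M_\Lambda$ commutes with the translations of $Q$ given by digitwise addition modulo $2$. The union of $\lceil1/|\Omega|\rceil$ independent random translates of $\Omega$ has expected measure at least $1-1/e$. Hence the maximum $g$ of suitable translates of $f$ satisfies
$$
|\{M_\Lambda g>1\}|\geq\frac12,\qquad\int\Phi_p(g)\,dx\leq\frac2{|\Omega|}\int\Phi_p(f)\,dx.
$$
Set $V_0=\{g\leq e^{L_0/4}\}$ and $V_h=\{e^{L_h/8}<g\leq e^{L_h/4}\}$ for $h\geq1$. Finitely many of these sets cover $Q$, and the corresponding functions $u_h=g\chi_{V_h}+e^{-L_h/4}$ form a graded function $u\geq g$. By \eqref{gradedweak},
$$
\frac12\leq K'(8L_0)^p\int\Phi_p(g)\,dx+K'\sum_{h\geq0}L_h^pe^{-L_h/4}.
$$
Choose $L_0=L_0(p,K')$ so that the last term does not exceed $\frac14$. Then $|\Omega|\leq8K'(8L_0)^p\int\Phi_p(f)\,dx$.
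\end{proof}

\section{A sufficient condition: small antichains}\label{S:cuts}

The purpose of this section is to relate the two notions introduced above.

\begin{proposition}\label{P:width}
If $\Lambda\subseteq\Z^n$ has width $p$ with constant $K$, then it has type $p$, with a constant depending only on $n,p,K$.
\end{proposition}

The functions $c_j$ to which the hypothesis is applied will vary from point to point. Let $u$ be a graded function, let $z=(x,h)\in Z$, and let $1\leq j\leq n$. Write $g_a=E^j_au_h(x)$ for $0\leq a\leq N$. Set $a_0=0$ and, as long as possible, let $a_{i+1}$ be the first $a>a_i$ such that $g_a/g_{a_i}\notin(\frac12,2)$. We call $a_1,a_2,\dots$ the \emph{cuts} of $z$ in the $j$-th variable, and denote by $c^z_j(a)$ the number of cuts not exceeding $a$. Clearly,
\begin{equation}\label{samecell}
E^j_au_h(x)\leq4E^j_{a'}u_h(x)\qquad\hbox{if $c^z_j(a)=c^z_j(a')$.}
\end{equation}
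Moreover, with $\varrho=3/\sqrt8>1$,
\begin{equation}\label{tail}
\int_Q\varrho^{\,c_j^{(x,h)}(N)}u_h(x)\,dx\leq e^{L_h}\int_Qu_h\,dx.
\end{equation}
To verify this, note that $\varrho\sqrt\xi\leq(1+\xi)/2$ for positive $\xi\notin(\frac12,2)$. Hence the process which equals $\varrho^i\sqrt{g_{a_i}}\,(1+g_a/g_{a_i})/2$ when $c^z_j(a)=i$ is a supermartingale in $a$ for the Lebesgue measure. It dominates $\varrho^{\,c_j^z(a)}\sqrt{g_a}$, so that $\int\varrho^{\,c_j^z(N)}\sqrt{u_h}\,dx\leq\sqrt{\sup u_h}$. The left-hand side of \eqref{tail} is thus at most $\sup u_h$, and \eqref{graded} applies.

Proposition~\ref{P:width} follows from a special case of the next lemma. The general case is needed in Section~\ref{S:paths}. We fix an integer $C_0$ such that $\varrho^{C_0}\geq e^3$.

\begin{lemma}\label{L:good}
Given $\eta\in(0,1)$, there exist $\varepsilon_0\in(0,\frac12)$ and $C$, depending only on $n$ and $\eta$, with the following property. Let $\cR$ be $\varepsilon$-adapted to a graded function $u$, with $\varepsilon\leq\varepsilon_0$. Let each $R\in\cR$ be partitioned into dyadic boxes on which the mean of $u$ is at most $16$, and let $\sigma_R(x)$ be the shape of the piece containing $x$. Then there exist a subfamily $\cR_0$ and sets $\Gamma_R\subseteq R\times\{0,\dots,\bar h\}$, for $R\in\cR_0$, such that:
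\begin{enumerate}
\item[\textup{(i)}] $\sum_{R\in\cR\setminus\cR_0}|R|\leq C[u]_0$, and $\nu(R\setminus\Gamma_R)\leq\eta|R|$ for $R\in\cR_0$;
\item[\textup{(ii)}] $c^z_j(N)\leq C_0L_h$ for every $j$, if $z=(x,h)\in\Gamma_R$;
\item[\textup{(iii)}] $c^z(s_R)\not\leq c^z(\sigma_{R'}(x))$, if $R\neq R'$ and $z=(x,h)\in\Gamma_R\cap\Gamma_{R'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_h$ equal $u_h$ where the inequality in (ii) fails for some $j$, and $0$ elsewhere. By \eqref{graded} and \eqref{tail}, $\int v_h^2\,dx\leq ne^{-L_h}\int u_h\,dx$. By the Cauchy--Schwarz inequality, $v=\sum_hv_h$ satisfies $\|v\|_2^2\leq n[u]_0$. Let $\cR_0$ consist of the boxes of $\cR$ on which the mean of $v$ is at most $\eta/3$. The other boxes lie in $\{Mv>\eta/3\}$, and $|R|\leq2|D_R|$. This gives the first assertion in (i).

Set $T=24n/\eta$. For each $R\in\cR$ and each $h$, we refine the partition of $R$ in $n$ stages. At stage $j$, each current box $B$ is bisected repeatedly in the $j$-th variable. We stop at a box $B'\subseteq B$ if the mean of $u_h$ on $B'$ exceeds $T$ times its mean on $B$, in which case we call $B'$ \emph{high}, or else if the $j$-th side of $B'$ has length $2^{-N}$. The boxes obtained after the last stage, regarded as subsets of $Q\times\{h\}$, are the \emph{atoms} of $R$. The mean of $u_h$ on an atom is at most $(2T)^n$ times its mean on the original piece. Summing over $h$ and over the pieces shows that, for every measurable set $V\subseteq R$,
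\begin{equation}\label{atoms}
\sum\Big\{\nu(A):\ A\hbox{ is an atom of }R,\ |A\cap V|\geq\tfrac12|A|\Big\}\leq32(2T)^n|V|.
\end{equation}
An atom $A$ of $R$ is called \emph{private} if $|A\cap D_R|\geq\frac12|A|$.

For $R\in\cR_0$, we obtain $\Gamma_R$ by deleting from $R\times\{0,\dots,\bar h\}$:
\begin{enumerate}
\item[(a)] the points at which (ii) fails;
\item[(b)] the points $z$ which, at some stage $j$, lie in a high box $B'\subseteq B$ such that $c_j^z((s_{B'})_j)=c_j^z((s_B)_j)$;
\item[(c)] the atoms of $R$ which are not private;
\item[(d)] those private atoms of the boxes $R'\neq R$ which are contained in $R$.
\end{enumerate}
The set in (a) has $\nu$-measure at most $\eta|R|/3$. As for (b), let $a'=(s_{B'})_j$ and $a=(s_B)_j$. By \eqref{samecell}, the points deleted from $B'$ belong to the set $W=\{x\in B':E^j_{a'}u_h\leq4E^j_au_h\}$, and
$$
\int_Wu_h\,dx=\int_WE^j_{a'}u_h\,dx\leq4\int_{B'}E^j_au_h\,dx=\frac{4|B'|}{|B|}\int_Bu_h\,dx\leq\frac4T\int_{B'}u_h\,dx.
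$$
Hence the set in (b) has measure at most $4n\nu(R)/T\leq\eta|R|/3$. For (c), apply \eqref{atoms} with $V=R\setminus D_R$. For (d), apply it to the atoms of $R'$ with $V=R\cap D_{R'}$, and note that these sets $V$ are disjoint subsets of $R\setminus D_R$. The sets in (c) and (d) thus have total measure at most $64(2T)^n\varepsilon|R|$, which does not exceed $\eta|R|/3$ if $\varepsilon_0$ is small. Properties (i) and (ii) follow.

Suppose that (iii) fails, and let $a$ be the shape of the atom $A$ of $R'$ which contains $z$. Since $z$ was not deleted from $R'$ in (b), for each $j$ we have either $a_j=N$ or
$$
c^z_j(a_j)>c^z_j(\sigma_{R'}(x)_j)\geq c^z_j((s_R)_j).
$$
Therefore $a\geq s_R$, and $A$ is contained in $R$. By (c), $A$ is private. But then $z$ was deleted from $R$ in (d), a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:width}]
We may assume that $\Lambda$ is finite. Apply Lemma~\ref{L:good} with $\eta=\frac12$ and with trivial partitions, so that $\sigma_R=s_R$. For fixed $z=(x,h)$, the vectors $c^z(s_R)$ with $z\in\Gamma_R$ are distinct and form an antichain. Hence there are at most $K(C_0L_h)^p$ such boxes, and
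$$
\frac12\sum_{R\in\cR_0}|R|\leq\sum_{R\in\cR_0}\nu(\Gamma_R)\leq KC_0^p[u]_p.
$$
The conclusion follows from Lemma~\ref{L:good}(i) and Lemma~\ref{L:reduction}.
\end{proof}

\section{Paths that are not monotone}\label{S:paths}

Let $I\subseteq\{1,\dots,n\}$. An \emph{$I$-path} is a finite sequence $t^0,\dots,t^\ell$ in $\Z^n$ in which each step $t^{i+1}-t^i$ is either a \emph{backward} step $-e_j$, with $j\in I$, or a \emph{forward} step $e_j$, with $j\notin I$. With a finite collection of $I$-paths we associate the following sets of vertices:
\begin{itemize}
\item $\Lambda_0$ and $\Lambda_\infty$ are the sets of initial and of final vertices;
\item $\Lambda_{j,a}$, for $j\notin I$ and $a\in\Z$, is the set of vertices $t$ with $t_j=a$ from which a step $e_j$ is taken;
\item $\Lambda^b$, for $b\in\Z^I$, is the set of vertices $t$ with $(t_j)_{j\in I}=b$ from which a backward step is taken.
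\end{itemize}

\begin{proposition}\label{P:paths}
Let $p\geq1$, and assume that the projections onto $\Z^I$ of all the vertices form a totally ordered set. Assume also that, with one constant $K$,
\begin{enumerate}
\item[\textup{(i)}] every $\Lambda_{j,a}$ has type $p-1$;
\item[\textup{(ii)}] every $\Lambda^b$ has width $p-1$;
\item[\textup{(iii)}] $\Lambda_\infty$ has type $p$.
\end{enumerate}
Then $\Lambda_0$ has type $p$, with a constant depending only on $n,p,K$.
\end{proposition}

It is enough to deal with $I=\{1\}$. Indeed, if $I$ is empty, adjoin a variable in which all shapes equal $0$. Otherwise, extend the projections of the vertices to a maximal chain in $\{0,\dots,N\}^I$. This chain lists the first $N$ digits of the variables $x_j$, $j\in I$, in a certain order, and we use them in that order as the digits of a single variable. This operation preserves the measure and the averaging operators, and hence the types. It also preserves (ii), since the merged coordinates are constant on $\Lambda^b$.

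We thus assume that $I=\{1\}$, enlarge $N$ if necessary, and fix a graded function $u$. In this section $C$ denotes constants depending only on $n,p,K$. We first introduce a function $\Sigma$, which accounts for the forward steps, and measures $\mu^z$, which account for the backward ones.

For $j\geq2$, let $\F^b_{j,a}$ be the $\sigma$-algebra on $Z$ generated by $h$, the first $b$ digits of $x_1$, the first $a$ digits of $x_j$, and all the remaining variables. For $a<N$, let $r_{j,a}=\pm1$ according to the $(a+1)$-st digit of $x_j$, and define
$$
\delta^b_{j,a}=\big|\mathbb E_\nu(r_{j,a}\mid\F^b_{j,a})\big|\qquad\hbox{for $0\leq b\leq N$.}
$$
On each set $Q\times\{h\}$, this is a $\nu$-submartingale in $b$ with values in $[0,1]$. One has $E^j_{a+1}u_h=(1\pm\delta^N_{j,a})E^j_au_h$, with opposite signs on the two halves of a dyadic interval. Since
$$
(1+\delta)\log(1+\delta)+(1-\delta)\log(1-\delta)\geq\delta^2,
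$$
a telescoping sum and \eqref{graded} give
\begin{equation}\label{entropy}
\sum_a\int_Q(\delta^N_{j,a})^2u_h\,dx\leq2\int_Qu_h\log\frac{u_h}{E^j_0u_h}\,dx\leq2L_h\int_Qu_h\,dx.
\end{equation}
Here and below, functions on $Z$ that multiply $u_h$ are evaluated at $(x,h)$. For $\theta\in(0,1)$, set
$$
f_{j,a,\theta}=\sum_hu_h\,\chi_{\{\max_b\delta^b_{j,a}>\theta\}},
$$
and let
$$
\Sigma=\sum_{j,a}\int_0^1\theta\,\min\{1,M_{\Lambda_{j,a}}f_{j,a,\theta}\}^{3/2}\,d\theta.
$$

\begin{lemma}\label{L:sigma}
One has that $\int_Q\Sigma\,dx\leq C[u]_p$.
\end{lemma}

\begin{proof}
By assumption (i), for $f\geq0$ and $0<\lambda\leq1$,
$$
|\{M_{\Lambda_{j,a}}f>\lambda\}|\leq\frac K\lambda\Big(1+\log\frac1\lambda\Big)^{p-1}\int\Phi_{p-1}(f)\,dx.
$$
Hence $\int\min\{1,M_{\Lambda_{j,a}}f\}^{3/2}dx\leq C\int\Phi_{p-1}(f)\,dx$. Apply this to $f_{j,a,\theta}$, use \eqref{modular}, and integrate in $\theta$, to obtain
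$$
\int_Q\Sigma\,dx\leq C\sum_hL_h^{p-1}\sum_{j,a}\int_Q\max_b(\delta^b_{j,a})^2\,u_h\,dx.
$$
Doob's $L^2$ inequality and \eqref{entropy} complete the proof.
\end{proof}

For $z\in Z$, define a measure $\mu^z$ on $\{1,\dots,N\}$ as follows. Place a unit mass at each cut of $z$ in the first variable. In addition, for every $j,a$ and every $\theta\in\{\frac12,\frac14,\dots\}$, place a mass $\theta^2$ at each $b$ where the sequence $\delta^0_{j,a}(z),\delta^1_{j,a}(z),\dots$ completes an upcrossing of $[\theta,2\theta]$. Notice that $\mu^z(\{b\})$ depends on $x_1$ only through its first $b$ digits.

\begin{lemma}\label{L:mu}
For every $h$,
\begin{equation}\label{mutotal}
\int_Q\mu^{(x,h)}((0,N])\,u_h(x)\,dx\leq CL_h\int_Qu_h\,dx.
\end{equation}
Moreover, if $0\leq b'\leq b''\leq N$, then
\begin{equation}\label{switch}
\sum\Big\{\delta^{b''}_{j,a}(z)^2:\ \min_{b'\leq b\leq b''}\delta^b_{j,a}(z)<\tfrac14\delta^{b''}_{j,a}(z)\Big\}\leq16\,\mu^z((b',b'']),
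\end{equation}
the sum being taken over the pairs $(j,a)$ with the indicated property.
\end{lemma}

\begin{proof}
The contribution of the cuts to \eqref{mutotal} is estimated by \eqref{tail} and Jensen's inequality. If $U_\theta$ is the number of upcrossings of $[\theta,2\theta]$ for given $j,a$, then Doob's upcrossing inequality yields
$$
\sum_\theta\theta^2\int_QU_\theta\,u_h\,dx\leq\sum_\theta\theta\int_Q(\delta^N_{j,a}-\theta)_+\,u_h\,dx\leq2\int_Q(\delta^N_{j,a})^2u_h\,dx,
$$
and \eqref{entropy} applies. For a pair $(j,a)$ occurring in \eqref{switch}, choose $\theta$ such that $2\theta\leq\delta^{b''}_{j,a}(z)<4\theta$. The sequence is smaller than $\theta$ somewhere in $[b',b'']$. Thus it completes an upcrossing of $[\theta,2\theta]$ in $(b',b'']$, and \eqref{switch} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:paths}]
Let $\eta\in(0,\frac14)$ and $\varepsilon$ be small numbers, depending only on $n$, to be fixed below. Let $\cR$ be an $\varepsilon$-adapted family with shapes in $\Lambda_0$. By Lemma~\ref{L:reduction}, we have to show that $\sum_{R\in\cR}|R|\leq C[u]_p$.

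For $R\in\cR$, choose a path $t^0,\dots,t^\ell$ of the collection starting at $s=s_R$. For $x\in R$, let $R_i(x)$ be the dyadic box of shape $(s_1,t^i_2,\dots,t^i_n)$ containing $x$. These boxes define a filtration on $R$, in which a forward step bisects every box and a backward step has no effect. Let $\tau(x)$ be the least $i$ such that
$$
i=\ell,\quad\hbox{or}\quad\nu(R_i(x))>8|R_i(x)|,\quad\hbox{or}\quad|R_i(x)\cap D_R|<\tfrac12|R_i(x)|.
$$
The boxes $R_{\tau(x)}(x)$ partition $R$, the mean of $u$ on each of them is at most $16$, and
\begin{equation}\label{early}
|\{x\in R:\tau(x)<\ell\}|\leq(\tfrac14+2\varepsilon)|R|.
\end{equation}
Define
$$
F_R=\big\{z=(x,h):\ x\in R,\ \mu^z\big((t_1^{\tau(x)},s_1]\big)\leq\eta\big\}.
$$
Within $R$, membership in $F_R$ does not depend on $x_1$. Let $\cR_1$ consist of the boxes such that $\nu(R\setminus F_R)>\eta|R|$, and let $\cR_2=\cR\setminus\cR_1$.

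\medskip
\noindent\emph{Step 1: the family $\cR_1$.}
Apply Lemma~\ref{L:good}, with $\eta/2$ in place of $\eta$, to the partitions just defined. For $z=(x,h)$ with $x\in R$, set
$$
B_R(z)=\{b:\ t_1^{\tau(x)}<b\leq s_1,\ c^z_1(b)=c^z_1(s_1)\}.
$$
This set either contains all the integers in $(t_1^{\tau(x)},s_1]$, or contains a cut. Hence $\mu^z(B_R(z))>\eta$ if $z\notin F_R$, and consequently
\begin{equation}\label{nearlower}
\int_{\Gamma_R}\mu^z(B_R(z))\,d\nu(z)\geq\frac{\eta^2}2|R|\qquad\hbox{for $R\in\cR_0\cap\cR_1$.}
\end{equation}

Fix $z=(x,h)$ and $b$. If $z\in\Gamma_R$ and $b\in B_R(z)$, then the path of $R$ has a vertex $t_R\in\Lambda^b$ with index smaller than $\tau(x)$. By the definition of $B_R(z)$ in the first coordinate, and by monotonicity in the others,
$$
c^z(s_R)\leq c^z(t_R)\leq c^z(\sigma_R(x)).
$$
By Lemma~\ref{L:good}(iii), the vectors $c^z(t_R)$ associated with different boxes are incomparable. By assumption (ii), there are thus at most $K(C_0L_h)^{p-1}$ such boxes. Summing \eqref{nearlower} over $R$, and using \eqref{mutotal} and Lemma~\ref{L:good}(i), we obtain
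\begin{equation}\label{first}
\sum_{R\in\cR_1}|R|\leq C[u]_p.
\end{equation}

\medskip
\noindent\emph{Step 2: a martingale on a box of $\cR_2$.}
Fix $R\in\cR_2$, and write $F=F_R$. For a function $w$ on $Z$ and $x\in R$, set
$$
\langle w\rangle_i(x)=\frac1{|R_i(x)|}\int_{R_i(x)}w\,d\nu.
$$
Then $X_i=\langle\chi_F\rangle_i$ is a martingale for the Lebesgue measure on $R$, and $X_0\geq1-\eta\geq\frac34$.

We claim that, if $w\geq0$ depends on $x_1$ only through its first $b=t_1^i$ digits, then
\begin{equation}\label{transfer}
\langle\chi_Fw\rangle_i\leq4E_{t^i}\Big(\sum_hu_hw\Big)\qquad\hbox{on $\{\tau\geq i\}$.}
\end{equation}
Indeed, $\chi_Fw$ is independent of $x_1$ on $R$, so that $u_h$ can be replaced by $E^1_{s_1}u_h$ in the definition of the left-hand side. A point of $F\cap\{\tau\geq i\}$ has no cut in $(b,s_1]$ in the first variable, since $\eta<1$. At such a point $E^1_{s_1}u_h\leq4E^1_bu_h$, by \eqref{samecell}. Finally, $wE^1_bu_h=E^1_b(u_hw)$, and the mean of this function on $R_i(x)$ is $E_{t^i}(u_hw)(x)$. This proves \eqref{transfer}.

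Suppose that $t^{i+1}=t^i+e_j$. Let $a=t^i_j$ and $b=t^i_1$, so that $t^i\in\Lambda_{j,a}$. Set $q_{j,a}=\mathbb E_\nu(\chi_F\mid\F^{s_1}_{j,a})$. Since $R_i(x)\in\F^{s_1}_{j,a}$,
$$
|X_{i+1}-X_i|=|\langle r_{j,a}\,q_{j,a+1}\rangle_i|\leq\langle\chi_F\,\delta^{s_1}_{j,a}\rangle_i+\langle|q_{j,a+1}-q_{j,a}|\rangle_i.
$$
Therefore $|X_{i+1}-X_i|\leq4\alpha_i+\gamma_i$, where
$$
\alpha_i=\langle\chi_F\,\delta^b_{j,a}\rangle_i,\qquad
\gamma_i=\big\langle\chi_F\,\delta^{s_1}_{j,a}\,\chi_{\{4\delta^b_{j,a}<\delta^{s_1}_{j,a}\}}+|q_{j,a+1}-q_{j,a}|\big\rangle_i.
$$
For backward steps we set $\alpha_i=\gamma_i=0$. Observe that each pair $(j,a)$ occurs at most once along the path, and that $\langle1\rangle_i\leq8$ on $\{\tau>i\}$.

Let us estimate the terms $\gamma_i$. For each $j$, the orthogonality of martingale differences gives
$$
\sum_{a\geq s_j}\int_R(q_{j,a+1}-q_{j,a})^2\,d\nu\leq\nu(R\setminus F)\leq\eta|R|.
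$$
We combine this with the Cauchy--Schwarz inequality, and with \eqref{switch} for $b'=t_1^\tau$ and $b''=s_1$ at the points of $F$. The outcome is
\begin{equation}\label{gamma}
\int_R\sum_{i<\tau}\gamma_i^2\,dx\leq16\big(16\eta\,\nu(R)+n\eta|R|\big)\leq16(32+n)\eta|R|.
\end{equation}

We turn to the terms $\alpha_i$. Let $\rho(\theta)=\min\{1,M_{\Lambda_{j,a}}f_{j,a,\theta}\}$. Inequality \eqref{transfer}, applied to the characteristic function of $\{\delta^b_{j,a}>\theta\}$, shows that $\alpha_i\leq8\int_0^1\rho(\theta)\,d\theta$ on $\{\tau>i\}$. If $A=\int_0^1\theta\rho(\theta)^{3/2}d\theta$, then H\"older's inequality gives
$$
\int_0^1\rho(\theta)\,d\theta\leq\theta_0+A^{2/3}\theta_0^{-1/3}\qquad\hbox{for every $\theta_0>0$.}
$$
Hence $\int_0^1\rho(\theta)\,d\theta\leq2\sqrt A$, and so $\sum_{i<\tau}\alpha_i^2\leq256\,\Sigma$. Now, $\alpha_i$ is constant on $R_i(x)$, and at least half of this box lies in $D_R$ if $i<\tau(x)$. Thus
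\begin{equation}\label{alpha}
\int_R\sum_{i<\tau}\alpha_i^2\,dx\leq2\int_{D_R}\sum_{i<\tau}\alpha_i^2\,dx\leq512\int_{D_R}\Sigma\,dx.
\end{equation}
From \eqref{gamma} and \eqref{alpha} we infer that, for some $C_1=C_1(n)$,
\begin{equation}\label{low}
|\{X_\tau<\tfrac14\}|\leq4\int_R(X_\tau-X_0)^2\,dx\leq C_1\eta|R|+C_1\int_{D_R}\Sigma\,dx.
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.}
Let $\Omega=\{M_{\Lambda_\infty}u\geq\frac1{16}\}$. By assumption (iii) and \eqref{modular}, $|\Omega|\leq C[u]_p$. If $\tau(x)=\ell$ and $X_\ell(x)\geq\frac14$, then $x\in\Omega$, by \eqref{transfer} with $w=1$. Hence \eqref{early} and \eqref{low} imply that
$$
|R|\leq\big(\tfrac14+3\varepsilon+C_1\eta\big)|R|+C_1\int_{D_R}\Sigma\,dx+|D_R\cap\Omega|\qquad\hbox{for $R\in\cR_2$.}
$$
Fix $\eta$ so that $C_1\eta\leq\frac18$, and then $\varepsilon\leq\frac1{24}$ so small that Lemma~\ref{L:good} applies in Step~1. Since the sets $D_R$ are disjoint, Lemma~\ref{L:sigma} yields $\sum_{R\in\cR_2}|R|\leq C[u]_p$. Together with \eqref{first}, this completes the proof.
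\end{proof}

\section{Proofs of Theorems~\ref{T:star} and~\ref{T:four}}\label{S:star}

Set $n=2m+2$, and let $\varphi$ be a regular map with the pattern of \eqref{star}. We denote its components by
$$
\xi_j(y_j)\quad(0\leq j\leq m),\qquad\zeta(y_1,\dots,y_m),\qquad\pi_j(y_j,y_0)\quad(1\leq j\leq m).
$$
Let $\{1,\dots,m\}$ be partitioned into sets $I$, $J$ and $U$, where $U$ has $q\geq1$ elements. A \emph{section of order $q$} is a set $Y\subseteq\R^{m+1}$ obtained by prescribing the values of $\pi_i$ for $i\in I$, and of $y_j$ for $j\in J$. On $Y$, the variables $y_0$ and $y_l$, $l\in U$, are free, whereas each $y_i$, $i\in I$, is a continuous, strictly decreasing function of $y_0$. We write $Y^d=Y\cap\{y_0=d\}$ for $d\in\R$.

\begin{proposition}\label{P:sections}
Let $Y$ be a section of order $q$. Then, with constants depending only on $m$:
\begin{enumerate}
\item[\textup{(i)}] $\Lambda(Y^d)$ has width $q-1$ and type $q-1$, for every $d$;
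\item[\textup{(ii)}] $\Lambda(Y)$ has type $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On $Y^d$, only $\zeta$ and the components $\xi_l,\pi_l$ with $l\in U$ vary. Let $c$ be as in the definition of width. For $l\in U$, let $\lambda_l\in\{0,\dots,2L\}$ be the sum of the entries of $c(\lfloor\varphi(y)\rfloor)$ corresponding to $\xi_l$ and $\pi_l$. Both entries are non-decreasing functions of $y_l$ alone, and hence are determined by $\lambda_l$. The family of differences $\lambda_l-\lambda_{l'}$ takes at most $(4L+1)^{q-1}$ values.

Consider two points at which all these differences agree. If the numbers $\lambda_l$ agree as well, then the two vectors $c(\lfloor\varphi(y)\rfloor)$ differ at most in the entry corresponding to $\zeta$. Otherwise every $\lambda_l$, and hence every $y_l$ with $l\in U$, is larger at one of the two points. In either case the vectors are comparable. This proves the assertion on the width. The assertion on the type follows from Proposition~\ref{P:width}.

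\smallskip
(ii) We argue by induction on $q$. If $U=\{l\}$, list the nonconstant components in the order
$$
(\xi_i)_{i\in I},\quad\zeta,\quad\xi_l,\quad\pi_l,\quad\xi_0,\quad(\pi_j)_{j\in J}.
$$
Take two points of $Y$, labelled so that the increment of $y_0$ is nonpositive. The increments of $\xi_i$, $i\in I$, are then nonnegative, and those of $\xi_0$ and $\pi_j$, $j\in J$, are nonpositive. If the increment of $y_l$ is nonnegative, so are those of $\zeta$ and $\xi_l$. If it is negative, so are those of $\xi_l$ and $\pi_l$. In both cases there is at most one change of sign, and this remains true after integer parts are taken. Theorem~\ref{T:sign} applies.

Now let $q\geq2$, and fix $l\in U$. Let $Y_0$ be a finite subset of $Y$, and let $d_\infty$ exceed $y_0$ on $Y_0$. From each point of $Y_0$ we draw a curve in $Y$ as follows. The variable $y_0$ increases up to $d_\infty$, and hence the variables $y_i$, $i\in I$, decrease. The variables with index in $U\setminus\{l\}$ are kept fixed, and $y_l$ is determined by the requirement that \emph{$\zeta$ be constant}. Thus $y_l$ is continuous and non-decreasing. Along the curve, the components $\xi_i$, $i\in I$, decrease strictly, and all the others are non-decreasing. Among the latter, only
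\begin{equation}\label{moving}
\xi_0,\quad\pi_j\ (j\in J),\qquad\xi_l,\quad\pi_j\ (j\in U)
\end{equation}
can vary.

The vector $\lfloor\varphi\rfloor$ has finitely many jumps along each curve. A component in \eqref{moving} produces a jump upon reaching an integer, and a component $\xi_i$, $i\in I$, upon leaving one. Split simultaneous jumps into unit steps, taken in a fixed order of the components. We obtain paths whose backward coordinates are the $\xi_i$, $i\in I$. A step produced at a point $y$ of the curve starts from a vertex in
\begin{equation}\label{rounding}
\lfloor\varphi(y)\rfloor-\{0,1\}^n.
\end{equation}
The backward coordinates are the same functions of $y_0$ on all the curves. Hence the corresponding projections of all the vertices are totally ordered, and a backward step from a given projection $b$ is always produced at the same value $d(b)$ of $y_0$.

Let us check the assumptions of Proposition~\ref{P:paths}, with $p=q$. By \eqref{rounding}, $\Lambda^b$ is covered by $2^n$ translates of $\Lambda(Y^{d(b)})$, and so has width $q-1$ by (i). The final vertices lie in $\Lambda(Y^{d_\infty})$, which has type $q-1$, and hence type $q$. Finally, each set $\Lambda_{j,a}$ is covered by $2^n$ translates of $\Lambda(Y')$, where $Y'$ is a level set in $Y$ of one of the components \eqref{moving}. For $\xi_0$, and for $\pi_j$ with $j\in J$, the set $Y'$ has the form $Y^d$. For $\xi_l$, and for $\pi_j$ with $j\in U$, it is a section of order $q-1$. In all cases $\Lambda(Y')$ has type $q-1$, by (i) or by the induction hypothesis.

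Proposition~\ref{P:paths} now tells us that $\Lambda(Y_0)$ has type $q$, with a constant depending only on $m$. Since $Y_0$ is arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:star}]
The space $\R^{m+1}$ is a section of order $m$. Apply Proposition~\ref{P:sections}(ii) and Lemma~\ref{L:regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:four}]
By \cite[Theorem D]{CFSZ}, the validity of (Z) for all patterns with $r(H)\leq4$ is equivalent to inequality \eqref{weak}, with $p=3$ and a uniform constant, for the boxes with sides
$$
\big(A,\ B,\ C,\ D,\ F(A,B,C),\ P(A,D),\ Q(B,D),\ S(C,D)\big),
$$
where $F,P,Q,S$ are arbitrary positive functions, non-decreasing in each variable. This is Theorem~\ref{T:star} with $m=3$ and $(t_0,t_1,t_2,t_3)=(D,A,B,C)$.
\end{proof}

\section{Proof of Theorem~\ref{T:graph}}\label{S:graph}

In the presence of an even cycle, the criterion of Section~\ref{S:cuts} suffices. Write $\beta=\beta(G)\geq1$. Let $\varphi$ be a regular map with $n$ components, namely $\varphi_v(y_v)$ for the vertices $v$ of $G$, and $\varphi_e(y_v,y_w)$ for its edges $e=vw$.

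\begin{lemma}\label{L:graph}
The set $\Lambda(\R^k)$ has width $k+\beta-1$, with a constant depending only on $G$.
\end{lemma}

\begin{proof}
Let $c$ be as in the definition of width, and let $Y_0\subset\R^k$ be a finite set on which the vectors $c(\lfloor\varphi(y)\rfloor)$ are distinct and form an antichain. Fix a number $d$ larger than all the components of $\varphi$ on $Y_0$. For $y\in Y_0$, let $\Delta_i$ be the closure of the interval
$$
\{\xi\leq d:\ c_i(\lfloor\xi\rfloor)=c_i(\lfloor\varphi_i(y)\rfloor)\}.
$$
As $y$ varies, the finite endpoints of $\Delta_i$ take at most $L+1$ values, and each real number belongs to at most two of these intervals.

We move $y$ by the following procedure. In its course vertices become \emph{frozen} and some edges are \emph{released}. The condition $\varphi_i\in\Delta_i$ is maintained for every vertex $i$ and every unreleased edge $i$.

Start with a tree $T$ consisting only of its root, the first unfrozen vertex. Given $T$, colour its vertices properly with two colours, and release the edges outside $T$ which join vertices of $T$ of different colours. Increase the variable of the root, keeping fixed the functions $\varphi_e$ for the edges $e$ of $T$, and the variables outside $T$. The variables of one colour increase strictly, and those of the other colour decrease strictly. Hence each of the following components is strictly monotone: those of the vertices of $T$, those of the edges joining two vertices of $T$ of equal colour, and those of the edges with exactly one end in $T$. All other unreleased components are constant.

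Stop as soon as one of the strictly monotone components $\varphi_i$ is at the endpoint of $\Delta_i$ towards which it moves, and record $i$ together with that endpoint. This may happen at once, and it does happen eventually, because the interval of the root is bounded above. If $i$ is an edge leading to an unfrozen vertex outside $T$, add that edge and that vertex to $T$, and repeat. Otherwise freeze the vertices of $T$, and start a new tree if any unfrozen vertex is left.

A tree with $j$ vertices contributes $j$ entries to the record. The record thus has $k$ entries, and there are at most $(n(L+1))^k$ possible records. The record determines the trees and the released edges. It also determines the final point $y^*$, one tree after another. Indeed, the equations for the edges of a tree confine its variables to a curve, on which the last recorded component is strictly monotone, the previously frozen variables being known. The trees and the released edges form a bipartite subgraph of $G$, whose cycle rank is the number of released edges. This number is therefore at most $\beta$.

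For an unreleased index $i$ we have $\varphi_i(y^*)\in\Delta_i$. Given the record, this leaves at most two possibilities for $c_i(\lfloor\varphi_i(y)\rfloor)$. Prescribe these values, and also the values at all the released edges but one, if there are any. Two points of $Y_0$ with the same data have vectors that differ in at most one entry. Such vectors are comparable, and so the points coincide. Consequently $Y_0$ has at most $2^n(n(L+1))^k(L+1)^{\beta-1}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:graph}]
The estimate follows from Lemma~\ref{L:graph}, Proposition~\ref{P:width} and Lemma~\ref{L:regular}. It remains to show that the pattern $H$ in question satisfies $r(H)=k+\beta$, since optimality is then a consequence of \cite[Theorem B(i)]{CFSZ}.

We use the following formula from \cite[Section 2]{CFSZ}. Split a subset of the parameters into groups, and give a sign to each parameter in that subset. Call a side \emph{unconstrained} if it depends on two parameters of opposite signs from one group. Add to the number of unconstrained sides the largest number of other sides that can be matched with distinct groups on which they depend. Then $r(H)$ is the maximum of this sum.

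In our case, the unconstrained sides are the edges of a bipartite spanning subgraph of $G$ which has at least as many components as there are groups. The sum is thus at most $k$ plus the cycle rank of that subgraph, whence $r(H)\leq k+\beta$. Conversely, take a bipartite spanning subgraph of cycle rank $\beta$. Use its components as groups and a proper colouring as signs, and match each group with the side $t_v$ of one of its vertices. The resulting sum is at least $k+\beta$.
\end{proof}

\end{document}
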